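# Delayed thermalisation of trapped hard rods beyond viscous hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ classical hard rods at small packing fraction $\eta$ in a harmonic or weakly anharmonic trap, such as one well of a deep cosine potential. According to viscous generalised hydrodynamics, thermalisation ends with a diffusive stage on the time scale $t_{\rm Diff}=N/\eta^2$. We prove from Newton's equations that this prediction fails already in linear response. The gas has an extensive adiabatic invariant, which in the harmonic trap is at leading order the sum of the phase-space distances between the rods. At fixed $\eta$, the predicted decay of order $1/N$ is absent up to times exceeding any given power of $1/\eta$. For $\eta\le N^{-a}$, with any $a>0$, the corresponding mode is frozen up to times $N^b\,t_{\rm Diff}$ for every $b<\min(a,1/2)$.

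*Introduction.—* An isolated many-body system is expected to forget everything about its initial state except its conserved quantities. Close to integrability this can take very long, and the main problem is to identify the process that sets the time scale. Integrable gases in external potentials are the standard example. Their large-scale motion is described by generalised hydrodynamics (GHD) [1], whose Euler equations do not thermalise, while the viscous corrections do [2].

The hard rod gas [3] is the simplest model in which this picture can be tested. Using simulations in a periodic potential, Biagetti, Cecile and De Nardis [4] found an Euler stage, a turbulent stage, and a final stage governed by viscous GHD. They proposed that this scenario holds in generic potentials. Harmonically trapped rods, however, do not thermalise in simulations [5,6], and Ref. [6] asks why the time scale is so long and whether a quasi-conserved quantity is responsible. Additional analytic conserved quantities have recently been excluded [7]. Without a trap, viscous GHD is known to need corrections, but only beyond linear response [8].

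In this letter we construct such a quasi-conserved quantity for the dilute gas, and we prove that it outlives the diffusive stage by a power of $N$. To our knowledge this is the first rigorous lower bound on the thermalisation time of trapped rods that exceeds $t_{\rm Diff}$. It also applies to the cosine potential of Ref. [4] at low temperature.

We build on several earlier ideas. Averaging over a trap period turns a contact interaction into a function of phase-space distance [9]. Adiabatic invariants estimated in the Gibbs measure give relaxation bounds for smooth lattices [10]. Kinetic theory predicts that a lack of resonances blocks the relaxation of one-dimensional mean-field systems [11], whose equilibrium fluctuations can be studied by comparison with a product measure [12]. The new ingredient is a normal form that tolerates the collision singularities and is accurate beyond the kinetic time scale.

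*The hard rod gas.—* We take $N$ rods of length $d$ on the line, with elastic collisions and energy

$$H=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+V(x_i)\Big],\qquad x_{i+1}-x_i\ge d .$$

We set the mass, the temperature and the trap frequency to one. The cloud then has size of order one, and $\eta=Nd$ measures the packing fraction. We assume

$$V(x)=\tfrac12x^2+\eta\,v(x),\qquad \tfrac12\le V''\le2,\qquad |v^{(k)}(x)|\le C_k(1+|x|)^{C_k}\quad(k\ge0). \tag{1}$$

The function $v$ may depend on $\eta$ within these bounds. The harmonic trap is $v=0$.

We remove the excluded volume by setting $y_i=x_i-d\,(i-\frac{N+1}{2})$, and we let the labels follow the momenta at collisions [3]. The points $z_i=(y_i,p_i)$ then obey exactly

$$\dot y_i=p_i,\qquad \dot p_i=-V'(y_i+\eta F_i),\qquad F_i=\frac1{2N}\sum_j{\rm sgn}(y_i-y_j). \tag{2}$$

This flow is defined almost everywhere and preserves the Gibbs measure $\mu\propto e^{-H}$, whose averages we denote by $\langle\cdot\rangle$. The thermal mean field is given by

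$$f\propto e^{-h},\quad h=\frac{p^2}2+\Phi(y),\quad \Phi'(y)=V'(y+\eta F(y)),\quad F(y)=\frac12\int{\rm sgn}(y-y')f(z')\,dz' . \tag{3}$$

Here $f$ is a probability density, which at $\eta=0$ is the standard Gaussian $f_0$.

Let $\bar v(z)$ be the average of $v(y)$ over the circle of radius $|z|$, and define

$$\kappa_0(z)=\frac1\pi\int|z-z'|f_0(z')\,dz'+\bar v(z). \tag{4}$$

We call $q_0$ the component of $\kappa_0$ orthogonal to $1$ and $|z|^2$ in $L^2(f_0)$, and we assume $\|q_0\|\ge c_0>0$. This holds in the harmonic trap, where $\kappa_0$ grows linearly. We study the mode

$$Q=\frac1{\sqrt N}\sum_i q(z_i),\qquad \mathcal C(t)=\frac{\langle Q(t)Q(0)\rangle^c}{\langle Q^2\rangle^c},$$

where $q=q_0+O(\eta)$ is a function of $h$. Since the energy component has been removed, thermalisation would bring $\mathcal C(t)$ close to zero.

*Viscous GHD.—* We first work out the prediction to be tested. For constant mass, the equation of Refs. [2,4] is

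$$\partial_t\rho+\partial_x(v^{\rm eff}\rho)-V'\partial_p\rho=\frac{d^2}{2}\,\partial_x\!\int dp'\,\frac{|p-p'|}{1-d\bar\rho}\,(\rho'\partial_x\rho-\rho\,\partial_x\rho'),$$

with $\rho'=\rho(x,p')$, $\bar\rho=\int\rho\,dp$ and $v^{\rm eff}=(p-d\int p'\rho'\,dp')/(1-d\bar\rho)$. We linearise around the thermal state in the variable $u=\delta\log[\rho/(1-d\bar\rho)]$, with the entropy norm $\|u\|^2=\int\rho u^2$. This gives $\partial_tu=\mathsf Au-\mathsf Du$, where the Euler part $\mathsf A$ is antisymmetric and $\mathsf D$ is symmetric, with

$$(u,\mathsf Du)=\frac{d^2}4\int\frac{|p-p'|}{1-d\bar\rho}\,\rho\rho'\,(\partial_xu-\partial_xu')^2\,dx\,dp\,dp' .$$

The linearised Euler flow conserves sums of functions of $h$. Hence the perturbation $u_0=q_0+O(\eta)$ conjugate to $Q$ satisfies $\mathsf Au_0=0$. Its initial decay rate is

$$\Gamma=\frac{\gamma+O(\eta)}{t_{\rm Diff}},\qquad t_{\rm Diff}=\frac N{\eta^2},\qquad \gamma=\frac{\int|p-p'|f_0f_0'\,(\partial_xq_0-\partial_xq_0')^2}{4\int f_0q_0^2}.$$

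Here $\gamma>0$, because a radial function whose $x$-derivative does not depend on $p$ is affine in $|z|^2$.

The evolution is a contraction, so $\|u_t-u_0\|^2\le2(1-\mathcal C)\|u_0\|^2$. Since $\dot{\mathcal C}=-(\mathsf Du_0,u_t)/\|u_0\|^2$ and $\|\mathsf Du_0\|\le C\Gamma\|u_0\|$, we get $|\dot{\mathcal C}+\Gamma|\le C\Gamma\sqrt{1-\mathcal C}$. Viscous GHD therefore predicts

$$1-\mathcal C(t)\simeq\gamma\,\eta^2t/N\qquad(t\ll t_{\rm Diff}), \tag{5}$$

and a drop of $\mathcal C$ by a fixed amount within a time of order $t_{\rm Diff}$.

*The delayed third stage.—* The exact dynamics behaves differently.

**Theorem.** Fix an integer $n\ge4$ and $\epsilon>0$. There are constants $\eta_0,N_0,C$, depending only on $n,\epsilon,c_0$ and the $C_k$, with the following property. For $\eta\le\eta_0$ and $N\ge N_0$ there is a smooth function $q=q_0+O(\eta)$ of $h$, orthogonal to $1$ and $h$ in $L^2(f)$, such that $C^{-1}\le\langle Q^2\rangle^c\le C$ and, for all $t\ge0$,

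$$1-\mathcal C(t)\le\frac CN\Big[1+t^2\Big(\eta^{2n}+\frac{\eta^2}N\Big)\Big], \tag{6}$$

$$\big\langle|Q(t)-Q(0)|\big\rangle\le\frac C{\sqrt N}+C\,\frac t{t_{\rm Diff}}\Big[\eta^{n-2}\sqrt N+N^\epsilon\Big(\eta+\frac1{\sqrt N}\Big)\Big]. \tag{7}$$

The proof is in the Supplementary Material and makes no use of hydrodynamics.

Equation (6) concerns the limit $N\to\infty$ at fixed packing fraction. At $t=\eta^{-n}$ it bounds $N(1-\mathcal C)$ by a constant independent of $\eta$, whereas (5) gives $\gamma\eta^{2-n}$. Equation (7) goes past the diffusive time.

**Corollary.** Let $N\to\infty$ with $\eta\le N^{-a}$, and let $0<b<\min(a,1/2)$. Then $\mathcal C(t)\to1$ uniformly for $t\le N^b\,t_{\rm Diff}$, and one may take $q=q_0$. On the same times, the quantity

$$K_0=\frac1{\pi N}\sum_{i<j}|z_i-z_j|+\sum_i\bar v(z_i) \tag{8}$$

changes on average by $o(\sqrt N)$, although its thermal fluctuations are of order $\sqrt N$.

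The conservation of $Q$ and $K_0$ extends at once to initial laws with bounded density relative to $\mu$. It also holds, in probability, for rods in thermal equilibrium inside one well of $V_0\cos(2\pi x/\ell)$, provided $T/V_0\le\eta$ (Appendix E).

The origin of (8) is simple. In the harmonic trap, up to a constant,

$$H=\sum_i\frac{|z_i|^2}2+\frac{\eta}{2N}\sum_{i<j}|y_i-y_j| .$$

The first term rotates all the $z_i$ at the same frequency, and the second averages to $\eta K_0$ over one rotation. Each pair of rods thus meets again every half period with nearly the same effect. Viscous GHD treats these encounters as independent.

Ordinary averaging does not prove the theorem. The interaction has a kink at every collision, and $t_{\rm Diff}$ grows with $N$. We therefore organise the corrections to $K_0$ by the number $k$ of rods involved, since a $k$-body fluctuation has size $N^{1-k/2}$. We cancel the two-body part of the time derivative to any order in $\eta$, and the three-body part to two orders.

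*Conclusion.—* We have shown that the diffusive stage proposed in Ref. [4] is not universal. In a nearly harmonic trap, a dilute gas of rods keeps the memory of a non-thermal mode for a time parametrically longer than $t_{\rm Diff}$. The quantity responsible is neither analytic nor exactly conserved, in agreement with Ref. [7].

Our results concern small $\eta$ and perturbations of the size of thermal fluctuations. They do not contradict the simulations of Ref. [4], which were performed at packing fraction $1/2$ in a strongly anharmonic potential. They bound the thermalisation time only from below. Its exact value, and the extension to the far-from-equilibrium states of Refs. [5,6], remain open.

**References**

[1] O. A. Castro-Alvaredo, B. Doyon, T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).

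[2] A. Bastianello, A. De Luca, B. Doyon, J. De Nardis, Phys. Rev. Lett. **125**, 240604 (2020); J. Durnin, A. De Luca, J. De Nardis, B. Doyon, J. Phys. A **54**, 494001 (2021).

[3] J. K. Percus, Phys. Fluids **12**, 1560 (1969); C. Boldrighini, R. L. Dobrushin, Yu. M. Sukhov, J. Stat. Phys. **31**, 577 (1983).

[4] L. Biagetti, G. Cecile, J. De Nardis, arXiv:2307.05379.

[5] X. Cao, V. B. Bulchandani, J. E. Moore, Phys. Rev. Lett. **120**, 164101 (2018).

[6] D. Bagchi, J. Kethepalli, V. B. Bulchandani, A. Dhar, D. A. Huse, M. Kulkarni, A. Kundu, arXiv:2306.11713.

[7] S. K. Singh, A. Dhar, S. Moudgalya, arXiv:2607.18872.

[8] F. Hübner, L. Biagetti, J. De Nardis, B. Doyon, Phys. Rev. Lett. **134**, 187101 (2025).

[9] L. Guo, M. Liu, M. Marthaler, arXiv:1503.03096.

[10] A. Carati, A. M. Maiocchi, arXiv:1011.5846; A. Giorgilli, S. Paleari, T. Penati, arXiv:1310.2105.

[11] M. Roule, J.-B. Fouvry, C. Pichon, P.-H. Chavanis, arXiv:2204.02834; J.-B. Fouvry, M. Roule, arXiv:2306.04613.

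[12] M. Duerinckx, L. Saint-Raymond, Probab. Math. Phys. **2**, 27 (2021); M. Duerinckx, P.-E. Jabin, arXiv:2605.28979.

[13] V. H. de la Peña, E. Giné, *Decoupling* (Springer, 1999), Ch. 3.

---

# Supplementary Material

## Appendix A. Equilibrium estimates

In this appendix we fix the notation and compare the Gibbs measure with $f^{\otimes N}$.

### 1. Notation

All constants are uniform in $N$, $\eta$ and $v$. A kernel is a symmetric function of $k$ points. We write $A\lesssim B$ for $|A|\le C(1+\sum|z_i|)^CB$, and we set

$$\Lambda=1+\sum_{i<j}|z_i-z_j|^{-1}.$$

"Smooth" means that all derivatives are $\lesssim1$. "Even" and "odd" refer to the reversal of all momenta. A subscript $0$ denotes the value at $\eta=0$, with $v$ kept fixed. The norm of $L^s(f^{\otimes k})$ is $\|\cdot\|_s$, so that $\|\Lambda\|_s\le C$ for $s<2$.

For a one-body function $a$, we denote by $\{A,a\}$ the Poisson bracket of $A$ with $\sum_ia(z_i)$. With $J_0=|z|^2/2$, the operator $L_0=\{\cdot,J_0\}$ generates the joint rotation of all points. Define

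$$P=\frac1{2\pi}\int_0^{2\pi}e^{tL_0}dt,\qquad S=\frac1{2\pi}\int_0^{2\pi}(t-\pi)e^{tL_0}dt .$$

Then $L_0S=1-P$ and $PS=0$. The average $P$ preserves parity, while $S$ and the Poisson bracket reverse it.

### 2. The mean field

For any nondecreasing Lipschitz $F$ with $|F|\le\frac12$, Eq. (3) gives $\Phi''\ge\frac12$ and $|\Phi'|\le C(1+|y|)$. The resulting $f$ has a uniform Gaussian bound, so Schauder's theorem yields a solution of (3).

Differentiating (3) repeatedly shows that $h=J_0+\eta\phi$ with $\phi$ smooth and $\phi'=F+v'(y+\eta F)$. It follows that $f-f_0=O(\eta)$, with Gaussian bounds on all derivatives. For a suitable additive constant, $\phi=\phi_0+O(\eta)$, where

$$\phi_0=v+\omega,\qquad \omega(y)=\int w_0(z,z')f_0(z')\,dz',\qquad w_0=\tfrac12|y-y'| .$$

We write $\bar w_0=Pw_0=|z-z'|/\pi$. In particular $P\phi_0=\kappa_0$.

### 3. Comparison with the product measure

Let $F_N(y)=\frac1{2N}\sum_j{\rm sgn}(y-y_j)$ and

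$$\mathcal V=-\frac N\eta\int\big[V(y+\eta F_N(y))-V(y+\eta F(y))\big]dy .$$

This function is continuous in the $y_i$, and $\partial_{y_i}\mathcal V=[V(x_i+\frac d2)-V(x_i-\frac d2)]/d$. Up to a constant, it therefore differs from $\sum V(x_i)$ by at most $Nd^2$. Its first-order Taylor term in $F_N-F$ is $\sum\Phi(y_i)$ plus a constant. Hence

$$\Big|H-\sum_ih(z_i)-{\rm const}\Big|\le\eta\Delta+Nd^2,\qquad \Delta=N\int(F_N-F)^2dy. \tag{A1}$$

Under $f$, the centred variable $g=\frac12{\rm sgn}(y-y_1)-F(y)$ satisfies $\mathbb E\,e^{c(1+y^2)g^2}\le2$ for a small $c$, by the Gaussian tails of $f$. A normalised sum of independent centred sub-Gaussian variables obeys the same bound with a smaller $c$. This applies to $\sqrt N(F_N-F)(y)$. Jensen's inequality with the weight $dy/\pi(1+y^2)$ then gives $\mathbb E\,e^{c\Delta}\le2$.

For small $\eta$, the density of $\mu$ with respect to $f^{\otimes N}$ is thus bounded in $L^4$, and

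$$\langle|A|^s\rangle^{1/s}\le C\|A\|_{4s/3}. \tag{A2}$$

### 4. Many-body fluctuations

Let $\mathbb E_j$ integrate $z_j$ against $f$, and let $\Pi=\prod_j(1-\mathbb E_j)$. For a $k$-body kernel define

$$\mathcal U_k[A]=\frac{N^{1-k}}{k!}\sum_{i_1,\dots,i_k\ \rm distinct}(\Pi A)(z_{i_1},\dots,z_{i_k}).$$

We use the bounds

$$\|\mathcal U_k[A]\|_s\le C\|A\|_s\times\begin{cases}N^{1-k/2},&s\ge2,\\ N^{1-k+k/s},&1\le s\le2.\end{cases} \tag{A3}$$

The first is the standard moment inequality for degenerate U-statistics [13]. The second follows by interpolating between $s=2$ and the triangle inequality at $s=1$.

## Appendix B. Time derivative of the fluctuations

In this appendix we compute the action on $\mathcal U_k[A]$ of the generator $L$ of (2).

Let $G'(y)=V''(y+\eta F(y))$ and $w=\frac12|G(y)-G(y')|$. Expanding the force in $F_i-F(y_i)$ gives

$$\dot p_i=-\Phi'(y_i)+\frac\eta N\sum_{j=1}^Nb(z_i,z_j)+e_i,\qquad b(z,z')=-\partial_yw+G'(y)F(y),$$

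with ${\rm sgn}\,0=0$. The function $b$ is centred in $z'$. The remainder $e_i$ depends only on the positions. Since $V'''=\eta v'''$, it satisfies $\|e_i\|_s\le C_s\eta^3/N$ for all finite $s$.

Let $\hat z_j$ denote the list of arguments with $z_j$ omitted, and define

$$A^+=\sum_{i\ne j}^{k+1}\{A(\hat z_j),w(z_i,z_j)\}_{z_i},\qquad A^\circ=\sum_{j=1}^k\int f(\xi)\,\{A(\xi,\hat z_j),w(\xi,z_j)\}_\xi\,d\xi .$$

For even $A$ we have

$$L\,\mathcal U_k[A]=\mathcal U_k\big[\{A,h\}+\eta A^\circ\big]+\eta\,\mathcal U_{k+1}[A^+]+\frac\eta N\sum_{m=\max(1,k-2)}^k\mathcal U_m[A^{(m)}]+\mathcal E. \tag{B1}$$

Here $\mathcal E=\sum_ie_i\partial_{p_i}\mathcal U_k[A]$ and

$$A^{(k)}=B-kA^\circ,\qquad B=\sum_{i,j\le k}b(z_i,z_j)\,\partial_{p_i}\Pi A .$$

For $m<k$, the kernel $A^{(m)}$ is a bounded multiple of the $m$-body marginal of $B$.

To prove (B1), note first that the mean-field flow preserves $f$, so it commutes with $\Pi$. Next consider the terms $b(z_i,z_j)\partial_{p_i}\Pi A$.

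- If $z_j$ is not an argument of $A$, the term is centred in every variable except $z_i$. Inserting $1=(1-\mathbb E_i)+\mathbb E_i$ gives $\eta\,\mathcal U_{k+1}[A^+]+\eta(1-k/N)\,\mathcal U_k[A^\circ]$.
- If $z_j$ is an argument of $A$, the terms add up to $B$. Each is centred in all but at most two variables, so the same decomposition gives only the orders $k$, $k-1$ and $k-2$. The order $0$ vanishes because $B$ is odd.

For $k=1$, parity also gives $A^\circ=0$.

Finally we estimate $\mathcal E$. For $k=1$, conditionally on the positions, it is a sum of independent centred terms. For $k\ge2$, we apply (A3) to $\partial_{p_i}\mathcal U_k[A]$ at fixed $z_i$ and use Hölder's inequality. We obtain

$$\|\mathcal E\|_s\le C\eta^3N^{-1/2}. \tag{B2}$$

This holds for all finite $s$ if $\nabla A\lesssim1$. It holds for $s=4/3$ if $k=3$ and $\nabla A\lesssim\Lambda$, or if $k=2$ and $\nabla A\lesssim\Lambda/N$.

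## Appendix C. The two-body correction to all orders

In this appendix we cancel the one-body and two-body terms in (B1).

### 1. The action

Apply the Birkhoff normal form to $h=J_0+\eta\phi$, removing the non-radial part order by order with generators obtained from $S$. This gives a canonical transformation $\Psi=1+O(\eta)$ such that $\Psi^{-1}h$ is radial up to $O(\eta^{n+1})$. It is a product of truncated exponentials of brackets with smooth odd functions.

A smooth radial function is a smooth function of $J_0$. Inverting the series in $\eta$, we obtain a smooth function $J$ of $h$ with $J=\Psi J_0+O(\eta^{n+1})$. We write

$$h=J+\eta\kappa,\qquad J=J_0+\eta j .$$

Then $\kappa=\kappa_0+O(\eta)$, $j=(1-P)\phi_0+O(\eta)$, and $\{\kappa,h\}=0$ exactly.

### 2. Kernels with a collision singularity

The key point is to require regularity only along vector fields tangent to the collision surface $y=y'$. Let $D=\nabla_z+\nabla_{z'}$ and $E=z\cdot\nabla_z+z'\cdot\nabla_{z'}$. We say that $A\in\mathcal K^0$ if every $D^\alpha E^lA$ is locally Lipschitz and is $\lesssim1$ together with its gradient. We say that $A\in\mathcal K^m$ if $L_0^lA\in\mathcal K^0$ for $l\le m$.

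The class $\mathcal K^0$ contains $|y-y'|$ and is stable under multiplication by smooth functions. Hence $w=w_0+O(\eta)$ in $\mathcal K^0$. Define

$$(A\circ B)(z,z')=\int f(\xi)\{A(z,\xi),B(\xi,z')\}_\xi\,d\xi,\qquad [A,B]_2=A\circ B-B\circ A .$$

For two-body kernels $A^\circ=[A,w]_2$, and for one-body functions $a^+=-\{w,a\}$.

**Lemma 1.**

(i) $P$ maps $\mathcal K^0$ to $\mathcal K^\infty$, and $S$ maps $\mathcal K^0$ to $\mathcal K^1$.

(ii) If $A\in\mathcal K^1$ then $\nabla^2A\lesssim\Lambda$. For smooth $a$, the map $\{\cdot,a\}$ sends $\mathcal K^{m+1}$ to $\mathcal K^m$.

(iii) If $A,B\in\mathcal K^0$ then $[A,B]_2\in\mathcal K^0$.

*Proof.* (i) Rotations commute with $E$ and mix the components of $D$, so they preserve $\mathcal K^0$. Now use $L_0P=0$ and $L_0S=1-P$.

(ii) Let $(r,\vartheta)$ be the polar coordinates of $\zeta=z-z'$. Up to polynomial multiples of $D$, we have $E=r\partial_r$ and $L_0=-\partial_\vartheta$. For $A\in\mathcal K^1$, let $B$ be any $D^\alpha E^lA$ or a first derivative of it. Then $r\partial_rB\lesssim1$ and $\partial_\vartheta B\lesssim1$, and therefore $r|\nabla_\zeta B|\lesssim1$. This gives the bound on $\nabla^2A$ and shows that $\zeta_k\partial_{\zeta_l}A\in\mathcal K^0$.

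By Taylor's formula, $\{\cdot,a\}$ is a combination of $D$ and the $\zeta_k\partial_{\zeta_l}$ with smooth coefficients. This proves the case $m=0$. The general case follows from $L_0\{A,a\}=\{L_0A,a\}+\{A,L_0a\}$.

(iii) Integration by parts gives

$$A\circ B=\int A\{B,f\}\,d\xi=-\int B\{A,f\}\,d\xi. \tag{C1}$$

The first form bounds $\nabla_z$ and the second bounds $\nabla_{z'}$. Translating or dilating $\xi$ together with $z$ and $z'$ shows that $D$ and $E$ act by the Leibniz rule on $A$, $B$ and the weight $f$. The same bounds then apply to each term. ∎

**Lemma 2.** For $A\in\mathcal K^0$ there are $\bar A=PA+O(\eta)$ in $\mathcal K^\infty$ and $\chi=SA+O(\eta)$ in $\mathcal K^1$ such that, in $\mathcal K^0$,

$$A=\bar A+\{\chi,J\}+O(\eta^n),\qquad \{\bar A,J\}=O(\eta^n).$$

*Proof.* By Lemma 1, $\Psi PA\in\mathcal K^\infty$. Moreover $\{\Psi PA,J\}=\Psi\{PA,J_0\}+O(\eta^n)=O(\eta^n)$. The remainder

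$$A-\Psi PA-\{SA,J\}=(1-\Psi)PA-\eta\{SA,j\}$$

is $O(\eta)$ in $\mathcal K^0$. Repeat this step $n$ times. ∎

Below, $\bar w$ and $\chi$ denote the kernels given by Lemma 2 for $A=w$, and $\chi_0=Sw_0$.

### 3. The normal form

**Proposition 3.** There is an even kernel $X\in\mathcal K^0$ with

$$\{X,h\}+\eta X^\circ+\eta\kappa^+\lesssim\eta^n. \tag{C2}$$

In $\mathcal K^0$ it satisfies $X=\bar w+\eta X_1+O(\eta^2)$, where, with weight $f_0$,

$$X_1=\{\chi_0,\kappa_0\}-[\bar w_0,\chi_0]_2+\tfrac12P[w_0,\chi_0]_2. \tag{C3}$$

*Proof.* Consider pairs $(a,A)$, where $a$ is a smooth function of $h$ and $A\in\mathcal K^0$. Give them the bracket

$$[(a,A),(a',A')]=\big(0,\ \{A,a'\}-\{A',a\}+[A,A']_2\big),$$

whose kernel is $\lesssim1$. The left side of (C2) is the bracket of $(\kappa,X)$ with $\mathbf H=(h,\eta w)$.

By (C1), $A\circ B=-ATB$ as operators on $L^2(f)$, with $T=\{\cdot,h\}$. The product $\circ$ is therefore associative. The maps $\{\cdot,a\}$ commute with one another and preserve $f$, so they are derivations of $\circ$. Hence the Jacobi identity holds.

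For $\chi'\in\mathcal K^1$, set ${\rm ad}_{\chi'}=[\,\cdot\,,(0,\chi')]$. By Lemma 1 this map preserves our pairs. By (C1) it also preserves kernels that are merely $\lesssim1$. Its exponential, expanded in $\eta$ and truncated at order $n$, thus preserves brackets up to $O(\eta^n)$.

Suppose that $\mathbf H$ has been transformed into

$$(J,0)+\eta(\kappa,M)+\eta^m(0,A),\qquad A\in\mathcal K^0,\quad \{M,J\}=O(\eta^n).$$

Initially this holds with $m=1$, $M=0$ and $A=w$. Write $A=\bar A+\{\chi',J\}+O(\eta^n)$ and apply $\exp(\eta^m{\rm ad}_{\chi'})$. Since ${\rm ad}_{\chi'}(J,0)=(0,-\{\chi',J\})$, we recover the same form with $m+1$ and $M+\eta^{m-1}\bar A$.

When $m=n$, the pair $(\kappa,M)$ commutes with the transformed $\mathbf H$ up to $O(\eta^n)$. Its image $(\kappa,X)$ under the inverse transformation satisfies (C2). All the generators are odd, so $X$ is even.

After the first step, the coefficient of $\eta^2$ is

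$$-\{\chi,\kappa\}+[\bar w,\chi]_2+\tfrac12[w-\bar w,\chi]_2+O(\eta).$$

Since $P\chi_0=0$, its average is $\frac12P[w_0,\chi_0]_2+O(\eta)$. Thus $M=\bar w+\frac\eta2P[w_0,\chi_0]_2+O(\eta^2)$. The inverse transformation subtracts $\eta\,{\rm ad}_\chi(\kappa,\bar w)+O(\eta^2)$, which gives (C3). ∎

## Appendix D. The three-body correction

In this appendix we cancel the first two orders of the term $\eta\,\mathcal U_3[X^+]$.

### 1. Tame kernels

Let $\vartheta_{ij}$ be the angle of $z_i-z_j$. We call a kernel *tame* if it is a finite sum of terms $a\prod g_{ij}(\vartheta_{ij})$, where $a\lesssim1$, $\nabla a\lesssim\Lambda$, and the $g_{ij}$ have bounded variation. For tame $R$,

$$SR\lesssim1,\qquad \nabla SR\lesssim\Lambda. \tag{D1}$$

Indeed, a derivative falling on $g_{ij}$ gives $g_{ij}'(\vartheta_{ij}-t)\nabla\vartheta_{ij}$. Its integral over $t$ is bounded by the variation of $g_{ij}$ divided by $|z_i-z_j|$.

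### 2. The cubic equation

Define the antisymmetric operation

$$[A,B]_3=\sum_{(i,j,l)}\{A(z_i,z_j),B(z_i,z_l)\}_{z_i},$$

where the sum runs over the permutations of $(1,2,3)$. Then $X^+=[X,w]_3$.

**Proposition 4.** There is an even kernel $Y$ with $Y\lesssim\eta$, $\nabla Y\lesssim\eta\Lambda$ and

$$\{Y,h\}+\eta Y^\circ+\eta X^+\lesssim\eta^3\Lambda. \tag{D2}$$

*Proof.* Set $Z=\frac12P[w_0,\chi_0]_3$ and $Y_1=Z-[\bar w,\chi]_3$.

*Regularity of $Y_1$.* We have $\chi_0=r\,c(\vartheta)$ with $c'=\frac1\pi-\frac12|\cos\vartheta|$. The gradients of $\bar w_0$, $\chi_0$ and $w_0$ depend only on $\vartheta$. They are, respectively, smooth, Lipschitz with derivative of bounded variation, and of bounded variation. Hence $Z$ is a sum of convolutions, which are $C^{1,1}$ functions of the angles $\vartheta_{ij}-\vartheta_{il}$.

Together with Lemma 1(ii), this gives $Y_1\lesssim1$ and $\nabla Y_1\lesssim\Lambda$. The difference between $Y_1$ and its value $Y_{1,0}$ at $\eta=0$ obeys the same bounds with an extra factor $\eta$.

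*First order.* The Jacobi identity and Lemma 2 give $\{[\bar w,\chi]_3,J\}=[\bar w,w]_3+O(\eta^n)$. Also $\{Z,J\}=\eta\{Z,j\}$. For $Y=\eta Y_1+\eta^2Y_2$, the terms of order $\eta$ in (D2) therefore cancel. If $Y_2\lesssim1$ and $\nabla Y_2\lesssim\Lambda$, what remains is $\eta^2(L_0Y_2+R)+O(\eta^3\Lambda)$, with

$$R=[X_1,w_0]_3+\{Y_{1,0},\kappa_0\}+Y_{1,0}^\circ+\{Z,j_0\}$$

evaluated at $\eta=0$. By (D1), it suffices to show that $R$ is tame and $PR=0$. We can then take $Y_2=-SR$.

*$R$ is tame.* For smooth $a$, the function $\{\vartheta_{ij},a\}$ is $\lesssim1$ and its gradient is $\lesssim\Lambda$. This handles the second and fourth terms.

For the third term, integration by parts in the momentum $\xi_p$ gives

$$Y_{1,0}^\circ=-\frac12\sum_j\int f_0(\xi)\,\xi_p\,Y_{1,0}(\xi,\hat z_j)\,{\rm sgn}(\xi_y-y_j)\,d\xi. \tag{D3}$$

This is $\lesssim1$, with gradient $\lesssim\Lambda$.

For the first term we need $\nabla X_1$ to be tame. The last two terms of (C3) lie in $\mathcal K^1$, because $L_0[\bar w_0,\chi_0]_2=[\bar w_0,w_0]_2\in\mathcal K^0$. Lemma 1(ii) applies to them. The term $\{\chi_0,\kappa_0\}$ is a sum of products $g(\vartheta)[a(z)-a(z')]$, with $a$ smooth and $g'$ of bounded variation. Its gradient is tame.

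*$PR=0$.* First, $P\{Z,j_0\}=\{Z,Pj_0\}=0$. For the other terms, replace $w_0$ by a mollification in $y-y'$ and keep $\kappa_0$ fixed.

To each kernel associate the functional $\mathsf F[A]=\frac1{k!}\int A\,d\nu^{\otimes k}$ of a signed measure $\nu$. These functionals form a Lie algebra under the Vlasov bracket

$$\{\mathsf F,\mathsf G\}=\int\Big\{\frac{\delta\mathsf F}{\delta\nu},\frac{\delta\mathsf G}{\delta\nu}\Big\}\,d(f_0+\nu),$$

and rotations act on it by automorphisms. Put $\mathsf V=\mathsf F[\kappa_0]+\mathsf F[w_0]$, $\bar{\mathsf V}=P\mathsf V$ and $\mathsf s=S\mathsf V=\mathsf F[\chi_0]$. Expanding the brackets gives

$$\mathsf K_1:=-\{\bar{\mathsf V},\mathsf s\}+\tfrac12P\{\mathsf V,\mathsf s\}=\mathsf F[X_1]+\mathsf F[Y_{1,0}].$$

The cubic part of $\{\mathsf K_1,\mathsf V\}$ has kernel $R-\{Z,j_0\}$.

The Jacobi identity and $PL_0\{\{\bar{\mathsf V},\mathsf s\},\mathsf s\}=0$ give

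$$P\{\{\bar{\mathsf V},\mathsf s\},L_0\mathsf s\}=\tfrac12\{P\{L_0\mathsf s,\mathsf s\},\bar{\mathsf V}\}.$$

Since $\mathsf V=\bar{\mathsf V}+L_0\mathsf s$ and $P\mathsf s=0$, this is the statement $P\{\mathsf K_1,\mathsf V\}=0$.

Now remove the mollification. The kernels $X_1$ and $Y_{1,0}$ involve only first derivatives of $w_0$, so they converge almost everywhere with uniform polynomial bounds. By (D3) and $[X_1,w_0]_3=-\sum\partial_{p_i}(X_1\,\partial_{y_i}w_0)$, the kernel $R$ converges as a distribution. Hence $PR=0$. ∎

## Appendix E. Proof of the main results

In this appendix we remove the terms of (B1) that carry a factor $1/N$, and we conclude. The adiabatic invariant is

$$K=\mathcal U_1[\kappa-\lambda/N]+\mathcal U_2[X]+\mathcal U_3[Y]+\frac\eta N\,\mathcal U_2[X']+\frac1N\,\mathcal U_1[\varphi].$$

Here $\lambda=P\omega+O(\eta)$ is obtained by writing $P\omega$ as a function of $J_0$ and substituting $h$. We now choose $X'$ and $\varphi$.

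### 1. Finite-size terms

The first two terms of $K$ produce $\frac\eta N\mathcal U_2[X^{(2)}-\lambda^+]$ in $LK$. At $\eta=0$ we have $b=-\partial_yw_0+\omega'(y)$, and this kernel equals

$$R'=\{A,w_0\}-2\{A,\omega\}-2[\bar w_0,w_0]_2+\{w_0,P\omega\},\qquad A=\bar w_0-P\omega(z)-P\omega(z').$$

The first bracket is taken in both points. The kernel $R'$ is odd and tame. Since $A$ and $\bar w_0$ are rotation invariant,

$$PR'=(1-2+1)\{\bar w_0,P\omega\}=0 .$$

The choice $X'=-SR'$ therefore cancels this term, up to $\frac1N\mathcal U_2[O(\eta^2\Lambda)]$.

The first three terms of $K$ also produce $\frac1N\mathcal U_1[r_1+r_2]$, with

$$r_1=\eta(\kappa-\lambda/N)^{(1)}+\eta X^{(1)},\qquad r_2=\eta Y^{(1)}.$$

Both functions are odd, and $P$ annihilates odd one-body functions.

The function $r_1$ is smooth and $O(\eta)$. Indeed, a derivative of a marginal is the marginal of a $D$-derivative, plus a term with $\nabla f$, and all $D$-derivatives of $b$ and $\nabla X$ are $\lesssim1$. Integrating by parts in the momentum, as in (D3), shows that $r_2\lesssim\eta^2$ and $\nabla r_2\lesssim\eta^2$. Set

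$$\varphi=-S(r_1+r_2)+\eta\,S\{Sr_1,\phi\}.$$

This function is even, $\varphi$ and $\nabla\varphi$ are $\lesssim\eta$, and $\{\varphi,h\}+r_1+r_2\lesssim\eta^3$.

### 2. Proof of the Theorem

We apply (B1), (C2) and (D2), and we bound what remains by (A3) and (B2), taking $s<2$ close to $2$ for the singular kernels.

| Remaining terms in $LK$ | Bound in $L^{4/3}$ |
|---|---|
| $\mathcal U_2[O(\eta^n)]$ | $C\eta^n$ |
| $\mathcal U_3[O(\eta^3\Lambda)]$, $N^{-1}\mathcal U_1[O(\eta^3)]$, $\mathcal E$ | $C\eta^3N^{-1/2+\epsilon}$ |
| $\mathcal U_4[O(\eta^2\Lambda)]$, $N^{-1}\mathcal U_{2,3}[O(\eta^2\Lambda)]$, $N^{-2}\mathcal U_{1,2}[O(\eta^2\Lambda)]$ | $C\eta^2N^{-1+\epsilon}$ |

By (A2), we conclude that

$$\langle|LK|\rangle\le C\big[\eta^n+N^\epsilon(\eta^3N^{-1/2}+\eta^2N^{-1})\big]. \tag{E1}$$

The function $K$ has an integrable gradient, and the flow preserves $\mu$. Approximation by smooth functions therefore gives $K(t)-K(0)=\int_0^t(LK)(t')\,dt'$ in $L^1(\mu)$. Hence $\langle|K(t)-K(0)|\rangle\le t\langle|LK|\rangle$.

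Let $q=\kappa-c_1h-c_2$ be orthogonal to $1$ and $h$ in $L^2(f)$. Then $q=q_0+O(\eta)$. By (A1)–(A3),

$$\sqrt N\,Q=K-c_1H+{\rm const}+O(1)\quad\text{in }L^2(\mu). \tag{E2}$$

Since $H$ is conserved, (E1) gives (7).

For (6), use $K'=\mathcal U_1[\kappa]+\mathcal U_2[X]$, which also satisfies (E2). All the kernels in $LK'$ are $\lesssim1$. Equations (B1), (B2), (C2) and (A3) give $\|LK'\|_4\le C(\eta^n+\eta N^{-1/2})$. Therefore

$$\big\langle(Q(t)-Q(0))^2\big\rangle\le\frac CN\big[1+t^2(\eta^{2n}+\eta^2/N)\big].$$

The left side equals $2\langle Q^2\rangle^c(1-\mathcal C(t))$, so it remains to bound the variance.

All moments of $Q$ are bounded, by (A2) and (A3). Under $\mu$ the momenta are independent Gaussians, independent of the positions. Hence

$$\langle Q^2\rangle^c\ge\Big\langle\frac1N\sum_i{\rm Var}_p\,q(y_i,\cdot)\Big\rangle=\int f_0\,{\rm Var}_p\,q_0+O(\eta+N^{-1/2}).$$

The integral is positive, since a radial function independent of $p$ is constant. It is uniformly positive because the admissible $q_0$ form a compact family. ∎

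### 3. Proof of the Corollary

Choose $n$ with $a(n-2)>b+\frac12$, and $\epsilon<\min(a,\frac12)-b$. The right side of (7) then tends to zero uniformly for $t\le N^bt_{\rm Diff}$. Interpolation with the bounded fourth moment of $Q$ gives convergence in $L^2(\mu)$, so $\mathcal C(t)\to1$.

Replacing $q$ by $q_0$ changes $Q$ by a constant plus $O(\eta)$ in $L^2(\mu)$. Decomposing (8) into one-body and two-body fluctuations gives

$$K_0=\mathcal U_1[\kappa]+{\rm const}+O(1+\eta\sqrt N)\quad\text{in }L^2(\mu).$$

The statement about $K_0$ follows. ∎

### 4. The cosine potential

In our units, one well of the potential of Ref. [4] is $V=(1-\cos\sqrt\alpha\,x)/\alpha$, with $\alpha=T/V_0\le\eta$. For $|x|>\alpha^{-1/2}$, replace $V''$ by a fixed smooth function of $\sqrt\alpha\,x$ that takes values in $[\frac12,1]$ and is eventually constant. Then (1) holds, and

$$\bar v=-\frac{\alpha}{64\eta}|z|^4+O(\alpha).$$

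The integral in (4) is not a polynomial, so $\|q_0\|\ge c_0$ uniformly for small $\eta$. The Corollary thus applies to the modified potential.

Let $\sigma(y)$ be a smooth cutoff that vanishes for $|y|\le\frac14\alpha^{-1/2}$ and equals one for $|y|\ge\frac12\alpha^{-1/2}$. Stationarity, (A2) and the Gaussian tails of $f$ give

$$\Big\langle\sup_{t'\le t}\sum_i\sigma(y_i(t'))\Big\rangle\le\sum_i\big\langle\sigma(y_i)+t\,|p_i\sigma'(y_i)|\big\rangle\le CN(1+t)\,e^{-c/\alpha}.$$

For $\alpha\le\eta\le N^{-a}$ and $t\le N^bt_{\rm Diff}$, this tends to zero. With probability tending to one, no rod reaches the modified region, and the trajectory coincides with the one in the cosine potential.
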